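# A short proof of the Leonori–Petitta existence theorem for parabolic equations with gradient absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leonori and Petitta proved that a Leray–Lions parabolic equation with an absorbing gradient term has a renormalized solution on $\mathbb R^N$ for arbitrary locally integrable data. We give a short proof that uses no earlier result on equations with natural growth or with $L^1$ data. A positive weight allows the domain, the data and the nonlinearity to be approximated in one step. A single test function then gives both the strong convergence of the truncations and the continuity in time. The proof also removes a hypothesis that Leonori and Petitta expected to be unnecessary.

## 1. Introduction

### The theorem

Let $T>0$, $p>1$, $N\ge2$ and $Q=(0,T)\times\mathbb R^N$. For a ball $B$ write $Q_B=(0,T)\times B$. Let $B_n=\{|x|<n\}$ and $T_ks=\max\{-k,\min\{k,s\}\}$. We consider

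$$
u_t-\operatorname{div}a(t,x,u,\nabla u)+g(t,x,u,\nabla u)=f\quad\text{in }Q,\qquad u(0)=u_0. \tag{1}
$$

The functions $a$ and $g$ are Carathéodory. There are constants $\alpha,\beta,L>0$ such that the following hold for a.e. $(t,x)$ and all $s,\xi,\xi'$.

**(A)** $a(t,x,s,\xi)\cdot\xi\ge\alpha|\xi|^p$, $\ |a(t,x,s,\xi)|\le\beta|\xi|^{p-1}$, and $\big(a(t,x,s,\xi)-a(t,x,s,\xi')\big)\cdot(\xi-\xi')>0$ if $\xi\ne\xi'$.

**(G1)** For each $k>0$ there are $\gamma_k>0$ and $0\le g_k\in L^1(0,T;L^1_{\rm loc}(\mathbb R^N))$ such that $|g(t,x,s,\xi)|\le g_k(t,x)+\gamma_k|\xi|^p$ if $|s|\le k$.

**(G2)** $g(t,x,s,\xi)\operatorname{sign}s\ge h(|\xi|^{p-1})$ if $|s|\ge L$. Here $h$ is convex on $[0,\infty)$ and positive on $(0,\infty)$, with $h(0)=0$ and $\int_1^\infty dr/h(r)<\infty$.

The model is $u_t-\Delta_pu+u|\nabla u|^q=f$ with $p-1<q\le p$.

Suppose that $u\in L^\infty(0,T;L^1_{\rm loc})$ and $T_ku\in L^p(0,T;W^{1,p}_{\rm loc})$ for all $k>0$. Define $\nabla u=\nabla T_ku$ on $\{|u|\le k\}$, and put

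$$
A=a(t,x,u,\nabla u),\qquad G=g(t,x,u,\nabla u),\qquad E=A\cdot\nabla u .
$$

We call $u$ a *renormalized solution* of (1) if $A$ and $G$ are integrable on every $Q_B$ and the next two conditions hold. First,

$$
-\int S(u_0)\varphi(0)-\iint S(u)\varphi_t+\iint\big(S'(u)A\cdot\nabla\varphi+S''(u)E\varphi\big)=\iint S'(u)(f-G)\varphi \tag{2}
$$

for all $\varphi\in C^1_c([0,T)\times\mathbb R^N)$ and all $S\in W^{2,\infty}(\mathbb R)$ with $S'$ compactly supported. Second,

$$
\lim_{j\to\infty}\iint_{Q_B\cap\{j\le|u|\le j+1\}}E=0\qquad\text{for every ball }B. \tag{3}
$$

This is [LP, Definition 2.2], except that (3) is required here up to the final time.

> **Theorem.** Assume (A), (G1) and (G2). For every $f\in L^1(0,T;L^1_{\rm loc}(\mathbb R^N))$ and $u_0\in L^1_{\rm loc}(\mathbb R^N)$, problem (1) has a renormalized solution $u\in C([0,T];L^1_{\rm loc}(\mathbb R^N))$ with $u(0)=u_0$.

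### Previous results

This is the main theorem of Leonori and Petitta [LP, Theorem 2.3]. They assume in addition that $h\in C^2$ and

$$
\limsup_{r\to\infty}\frac{r^2h''(r)}{rh'(r)-h(r)}<\infty, \tag{$*$}
$$

and they remark that $(*)$ should be removable. We do not discuss their further results on large solutions and regularity.

The elliptic problem was treated by Leonori [Le]. On bounded domains, existence under the natural growth condition (G1) is due to Landes and Mustonen [LM] and, for $L^1$ data, to Dall'Aglio and Orsina [DO] and Porretta [Po]. Later work covers the viscous Hamilton–Jacobi equation with locally integrable data [BV], and gives other compactness arguments for equations without the term $g$ [Fu, BW]. I know of no proof of the theorem in this generality other than that of [LP].

### What is new

We follow the classical plan of approximating, estimating and proving strong convergence of truncations. There are three simplifications.

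1. **One approximation.** In [LP] the approximate solutions come from [DO], which is itself an existence theorem for natural growth. So the hard compactness argument is needed twice, once in [DO] and once in [LP]. We prove the estimates with a strictly positive weight instead of cut-off functions. They then survive a truncation of $g$, and we can start from the textbook theory of pseudomonotone operators. The weight is explicit and needs neither the Legendre transform nor $(*)$.

2. **A simpler test function.** Let $v$ be a time average of $T_ku$. The test function of [LP] is a product of a function of $T_ku_n-v$ and a function of $u_n$. Its time term requires a second regularization and a long separate argument. We use the difference
$$
\phi(u_n-v)-\phi(u_n-T_ku_n).
$$
Its time term is computed directly by the chain rule, and its space terms obey a pointwise inequality.

3. **Continuity in time from the same inequality.** In [LP] continuity is obtained by comparing two approximate solutions, using a sign that (A) guarantees only when $a$ is independent of $s$. We need no such comparison.

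Several ingredients are borrowed. An inequality of the type (5) is used for cut-off functions in [LP]. The time average is due to Landes [La], and its sign property is used as in [BDGO]. Exponential test functions come from the work of Boccardo, Murat and Puel; see [BMP]. Moving an error term to high levels of $|u_n|$ is a device used in [Po]. The closing monotonicity argument goes back to [LL]; see also [BMP]. Everything we need from these sources is proved below.

## 2. Three standard facts

Let $B$ be a ball.

**(F1) Existence for pseudomonotone operators.** Let $a$ satisfy (A). Let $b$ be a Carathéodory function with $|b(t,x,s,\xi)|\le C(1+|\xi|^{p-1})$, and with $s\,b(t,x,s,\xi)\ge0$ for $|s|\ge L$. For bounded $f$ and $y_0$ there is $y\in L^p(0,T;W^{1,p}_0(B))\cap C([0,T];L^2(B))$ with $y(0)=y_0$ and

$$
y_t-\operatorname{div}a(t,x,y,\nabla y)+b(t,x,y,\nabla y)=f\quad\text{in }L^{p'}(0,T;W^{-1,p'}(B)).
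$$

Indeed, the spatial operator is a Leray–Lions operator with growth of order $p-1$, hence pseudomonotone. It is coercive because $a\cdot\xi+bs\ge\frac\alpha2|\xi|^p-C$. See [Li, Chapters 2 and 3], and [KR, Section 4] for an abstract theorem covering all $p>1$.

**(F2) The Aubin–Lions–Simon lemma.** Suppose that a sequence is bounded in $L^p(0,T;W^{1,p}(B))$ and its time derivatives are bounded in $L^{p'}(0,T;W^{-1,p'}(B))+L^1(Q_B)$. Then it is relatively compact in $L^p(Q_B)$. This is [Si, Corollary 4] for the spaces $W^{1,p}\Subset L^p\subset W^{-1,\theta}$, with $\theta>1$ close to $1$.

**(F3) The chain rule.** Let $y\in L^p(0,T;W^{1,p}(B))\cap C([0,T];L^2(B))$ with $y_t\in L^{p'}(0,T;W^{-1,p'}(B))$. Let $\phi=\Phi'$ be bounded and Lipschitz, and let $\zeta(t,x)$ be Lipschitz. Assume either that $\zeta$ vanishes near $\partial B$, or that $\phi(0)=0$ and $y$ has zero boundary values. Then for $0\le\tau\le T$,

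$$
\int_0^\tau\langle y_t,\phi(y)\zeta\rangle=\Big[\int_B\Phi(y)\zeta\Big]_0^\tau-\int_0^\tau\!\!\int_B\Phi(y)\zeta_t. \tag{4}
$$

To see this, mollify $y$ in time on a compact subinterval of $(0,T)$. The formula holds there for the mollified functions $y_\epsilon$. It passes to the limit because $y_\epsilon\to y$ in $C(L^2)$, $\partial_ty_\epsilon\to y_t$ in $L^{p'}(W^{-1,p'})$, and $\phi(y_\epsilon)\zeta\rightharpoonup\phi(y)\zeta$ in $L^p(W^{1,p}_0)$. The endpoints are reached by continuity.

We also use freely that the gradient of a Sobolev function vanishes a.e. on each of its level sets.

## 3. The weight

**Lemma 1.** *For every $0\le F\in L^1_{\rm loc}(\mathbb R^N)$ there are a Lipschitz function $\rho>0$ and a function $0\le\omega\in L^1(\mathbb R^N)$ such that $F\rho\in L^1(\mathbb R^N)$ and, a.e. in $\mathbb R^N$,*

$$
2\beta r\,|\nabla\rho|\le h(r)\rho+\omega\qquad\text{for all }r\ge0. \tag{5}
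$$

*Proof.* The quotient $h(r)/r$ is positive and nondecreasing, so $h$ is an increasing homeomorphism of $[0,\infty)$. Put

$$
\Sigma(y)=\int_0^yh^{-1}(1/s)\,ds=\int_0^\infty\min\{y,1/h(r)\}\,dr .
$$

Both integrals equal the area of $\{(r,s):r>0,\ 0<s<y,\ s\,h(r)<1\}$. The second shows that $\Sigma$ is finite. It also shows that $\Sigma$ is unbounded, since $h(r)\le h(1)r$ for $r\le1$.

Let $\sigma=\Sigma^{-1}$, extended by zero to the negative axis. Then $\sigma\in C^1(\mathbb R)$, and $\sigma\,h(1/\sigma')=1$ on $(0,\infty)$. Hence

$$
r\sigma'\le h(r)\sigma+1\qquad\text{for all }r\ge0.
$$

Indeed, this is trivial if $r\sigma'\le1$, and otherwise $h(r)/r\ge\sigma'h(1/\sigma')=\sigma'/\sigma$.

Thus $\rho_m(x)=\sigma\big(\frac{m-|x|}{2\beta}\big)$ is positive exactly on $B_m$ and satisfies (5) with $\omega=1_{B_m}$. Take $\rho=\sum_{m\ge1} c_m\rho_m$ and $\omega=\sum_{m\ge1} c_m1_{B_m}$, where $c_m>0$ is so small that

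$$
c_m\Big(\|\rho_m\|_{W^{1,\infty}}+|B_m|+\int F\rho_m\Big)\le2^{-m}.\qquad\square
$$

From now on, $\rho$ and $\omega$ are those given by $F=1+|u_0|+\int_0^T(|f|+g_L)\,dt$.

## 4. Approximation and estimates

Since $\rho$ is positive and Lipschitz, we can choose $M_n\ge n$ with $2\beta|\nabla\rho|\le M_n\rho$ on $B_n$. Put

$$
g^n=\operatorname{sign}(g)\,\min\big\{|g|,\ M_n(1+|\xi|^{p-1})\big\}.
$$

Let $u_n$ be a solution given by (F1) on $B_n$, with $b=g^n$ and data $T_nf$ and $T_nu_0$. Write

$$
A_n=a(t,x,u_n,\nabla u_n),\qquad G_n=g^n(t,x,u_n,\nabla u_n),\qquad E_n=A_n\cdot\nabla u_n\ge\alpha|\nabla u_n|^p.
$$

In the next lemma, space integrals involving $u_n$ are over $B_n$.

**Lemma 2.** *There are a constant $C$ and finite numbers $\varepsilon(j)$, independent of $n$, with $\varepsilon(j)\to0$ as $j\to\infty$, such that*

$$
\sup_t\int|u_n|\rho+\iint_{\{|u_n|\le L\}}E_n\rho\le C \tag{6}
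$$

*and, for all real $j\ge L$,*

$$
\sup_t\int(|u_n|-j-1)^+\rho+\iint_{\{j\le|u_n|\le j+1\}}E_n\rho+\iint_{\{|u_n|>j+1\}}(|G_n|+|A_n|)\rho\le\varepsilon(j). \tag{7}
$$

*Proof.* Let $H_n=\min\{h(|\nabla u_n|^{p-1}),\,M_n|\nabla u_n|^{p-1}\}$. By (5) and the choice of $M_n$,

$$
2|A_n\cdot\nabla\rho|\le H_n\rho+\omega.
$$

Where $|u_n|\ge L$, (G2) gives $H_n\le|G_n|=G_n\operatorname{sign}u_n$. Where $|u_n|<L$, both $|G_n|$ and $H_n$ are at most $g_L+\gamma_LE_n/\alpha$. This follows from (G1), using $h(|\xi|^{p-1})\le g(t,x,L,\xi)$ in the case of $H_n$. So in both cases, with $\mu=2\gamma_L/\alpha$,

$$
(G_n\rho+A_n\cdot\nabla\rho)\operatorname{sign}u_n\ \ge\ \tfrac12|G_n|\rho-\mu1_{\{|u_n|<L\}}E_n\rho-2g_L\rho-\omega .
$$

Let $\psi$ be odd, nondecreasing, bounded and Lipschitz, and let $\Psi(s)=\int_0^s\psi$. Put $K=(|f|+2g_L)\rho+\omega\in L^1(Q)$. Testing the equation with $\psi(u_n)\rho$ on $(0,\tau)$ and using (4), we get

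$$
\begin{aligned}
\int\Psi(u_n(\tau))\rho&+\int_0^\tau\!\!\int\Big[\big(\psi'(u_n)-\mu|\psi(u_n)|1_{\{|u_n|<L\}}\big)E_n+\tfrac12|\psi(u_n)G_n|\Big]\rho\\
&\le\iint K|\psi(u_n)|+\int\Psi(u_0)\rho .
\end{aligned}\tag{8}
$$

First take $\psi'(s)=e^{\mu|s|}1_{\{|s|<L\}}$. The coefficient of $E_n$ is then $1_{\{|u_n|<L\}}$, and $L(|s|-L)\le\Psi(s)\le C|s|$. This gives (6). In particular, $\iint_{\{|u_n|>j\}}\rho\le CT/j$.

Next take $\psi'(s)=1_{\{j<|s|<j+1\}}$ with $j\ge L$. The term containing $\mu$ vanishes, and the right side of (8) is at most

$$
\iint_{\{|u_n|>j\}}K+\int(|u_0|-j)^+\rho .
$$

This tends to $0$ as $j\to\infty$, uniformly in $n$, because the finite measure $K\,dx\,dt$ is absolutely continuous with respect to $\rho\,dx\,dt$. We obtain (7) except for the term $|A_n|$.

Finally, $h(r)\ge h(1)r$ for $r\ge1$. So where $|u_n|\ge L$ we have $|A_n|\le C(1+H_n)\le C(1+|G_n|)$, which bounds the remaining term. $\square$

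**Convergence almost everywhere.** Fix a ball $B$ and take $n$ so large that $B\subset B_n$. The weight $\rho$ has a positive lower bound on $B$. Adding (6) and finitely many instances of (7) shows that $T_ku_n$ is bounded in $L^p(0,T;W^{1,p}(B))$ for every $k$. By (G1) and (7), $G_n$ is then bounded in $L^1(Q_B)$.

Let $S$ and $\varphi$ be as in (2). For large $n$, testing with $S'(u_n)\varphi$ gives

$$
-\int S(T_nu_0)\varphi(0)-\iint S(u_n)\varphi_t+\iint\big(S'(u_n)A_n\cdot\nabla\varphi+S''(u_n)E_n\varphi\big)=\iint S'(u_n)(T_nf-G_n)\varphi. \tag{9}
$$

By (9) and the bounds just proved, (F2) applies to $S(u_n)$. Choose $S$ nondecreasing with $S(s)=s$ for $|s|\le k$. Then $T_ku_n=T_kS(u_n)$ is relatively compact in $L^p(Q_B)$.

A diagonal argument over $k$ and $B$ gives a subsequence with $u_n\to u$ a.e. in $Q$. The limit is finite a.e. by (6) and Fatou's lemma. Moreover,

$$
T_ku_n\rightharpoonup T_ku\quad\text{in }L^p(0,T;W^{1,p}(B))\quad\text{for all }k\text{ and }B.
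$$

## 5. Strong convergence

**Lemma 3.** *For every $k\ge L$ and every ball $B'$, the sequence $T_ku_n$ converges strongly in $L^p(0,T;W^{1,p}(B'))$ and in $C([0,T];L^2(B'))$.*

*Proof.* Fix a larger ball $B$ and $\zeta\in C^1_c(B)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B'$. Integrals are now over $B$ or $Q_B$, and $\|\cdot\|_r$ is the norm of $L^r(Q_B)$. Take $n\ge k$ with $B\subset B_n$.

**Step 1. The test function.** Let $\lambda=\gamma_k/\alpha$ and $\Lambda=e^{2k\lambda}$. For $j>2k$ define

$$
\phi(0)=0,\qquad\phi'(s)=\min\{e^{\lambda|s|},\Lambda\}\,1_{\{|s|<j\}},\qquad\Phi(s)=\int_0^s\phi .
$$

Note that $\Lambda$ does not depend on $j$.

Choose $z\in C^1(\overline B)$ with $|z|\le k$ and $\int|z-T_ku_0|\le j^{-2}$. For $\nu>0$ put

$$
v(t)=e^{-\nu t}z+\int_0^t\nu e^{-\nu(t-s)}\,T_ku(s)\,ds .
$$

Then $|v|\le k$, $v(0)=z$ and $v_t=\nu(T_ku-v)$. The kernel is an approximate identity, so $v\to T_ku$ in $L^p(0,T;W^{1,p}(B))$ as $\nu\to\infty$.

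Split $u_n-v=y+\delta$, where $y=u_n-T_ku_n$ and $\delta=T_ku_n-v$. Set

$$
w=\phi(y+\delta)-\phi(y),\qquad W=\Phi(y+\delta)-\Phi(y).
$$

We have $|\delta|\le2k$. Where $|u_n|\le k$ we have $y=0$. Where $|u_n|>k$, both $y$ and $\delta$ have the sign of $u_n$ or vanish, because $|v|\le k$. Thus $|y+\delta|=|y|+|\delta|$, and it follows that:

- $|w|\le\Lambda|\delta|$ everywhere, and $wu_n\ge0$ where $|u_n|>k$;
- $w=0$ and $\phi'(u_n-v)=0$ where $|u_n|\ge j+k$;
- $W=\int_0^{|\delta|}\phi(|y|+s)\,ds$, and so $\frac12\delta^2\le W\le\Lambda j|\delta|$.

We test the equation of $u_n$ with $w\zeta$ on $(0,\tau)$.

**Step 2. The time term.** Apply (4) to $u_n-v$ with the function $\phi$. Apply it also to $u_n$ with the function $s\mapsto\phi(s-T_ks)$, whose primitive is $\Phi(s-T_ks)$. Subtracting gives

$$
\int_0^\tau\langle\partial_tu_n,w\zeta\rangle=\Big[\int W\zeta\Big]_0^\tau+\int_0^\tau\!\!\int\nu(T_ku-v)\,\phi(u_n-v)\,\zeta .
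$$

Since $|v|\le k$, we have $(T_ku-v)\,\phi(u-v)\ge0$. By the bounds on $W$ and the choice of $z$,

$$
\int_0^\tau\langle\partial_tu_n,w\zeta\rangle\ \ge\ \frac12\int\delta(\tau)^2\zeta-\frac\Lambda j-2k\nu\,\|\phi(u_n-v)-\phi(u-v)\|_1. \tag{10}
$$

**Step 3. The space terms.** We have

$$
A_n\cdot\nabla w=\big(\phi'(y+\delta)-\phi'(y)1_{\{|u_n|>k\}}\big)E_n-\phi'(u_n-v)\,A_n\cdot\nabla v .
$$

Where $|u_n|\le k$, we have $w=\phi(\delta)$, and the coefficient of $E_n$ is $\phi'(\delta)=1+\lambda|w|$. On this set (G1) gives $G_nw\ge-(g_k+\lambda E_n)|w|$.

Where $|u_n|>k$, (G2) gives $G_nw\ge0$. The function $\phi'$ is even, nondecreasing on $[0,j)$ and zero on $[j,\infty)$. So the coefficient of $E_n$ is nonnegative unless $|y|<j\le|y+\delta|$. In that case it is at least $-\Lambda$, and the point lies in the set

$$
U=\{j-k\le|u_n|\le j+k\}\cap Q_B.
$$

Therefore, a.e. in $Q_B$,

$$
A_n\cdot\nabla w+G_nw\ \ge\ 1_{\{|u_n|\le k\}}E_n-\phi'(u_n-v)A_n\cdot\nabla v-g_k|w|-\Lambda1_UE_n. \tag{11}
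$$

Since $a(t,x,s,0)=0$, the first two terms on the right add up to $X_n+A_n\cdot Z$, where

$$
X_n=a(t,x,T_ku_n,\nabla T_ku_n)\cdot\nabla(T_ku_n-T_ku),\qquad Z=1_{\{|u_n|\le k\}}\nabla T_ku-\phi'(u_n-v)\nabla v .
$$

**Step 4. The main inequality.** Both $w$ and $Z$ vanish where $|u_n|\ge j+k$. By Section 4, the constant $C_j=\sup_n\|A_n1_{\{|u_n|<j+k\}}\|_{p'}$ is finite. Insert (10) and (11) in the equation and use Hölder's inequality. For every $\tau\in[0,T]$ we obtain

$$
\frac12\int|T_ku_n(\tau)-v(\tau)|^2\zeta+\int_0^\tau\!\!\int X_n\zeta\ \le\ R_1+R_2+R_3, \tag{12}
$$

where

$$
\begin{aligned}
R_1&=\frac\Lambda j+\Lambda\iint_UE_n,\\
R_2&=\|(|f|+g_k)w\|_1+C_j\big(\|w\nabla\zeta\|_p+\|Z\|_p\big),\\
R_3&=2k\nu\,\|\phi(u_n-v)-\phi(u-v)\|_1.
\end{aligned}
$$

The set $U$ is covered by at most $2k+1$ of the strips in (7), each at a level of at least $j-k$. Hence $R_1\to0$ as $j\to\infty$, uniformly in $n$ and $\nu$.

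For fixed $j$, we claim that $R_2\to0$ as $n,\nu\to\infty$. The terms containing $w$ tend to $0$, because $|w|\le\Lambda|\delta|\le2k\Lambda$ and $\delta\to0$ in measure. Further,

$$
|Z|\le\Lambda|\nabla v-\nabla T_ku|+\big|1_{\{|u_n|\le k\}}-\phi'(u_n-v)\big|\,|\nabla T_ku| .
$$

Outside $\{|u|<k\}$ we have $\nabla T_ku=0$ a.e. On that set, both $1_{\{|u_n|\le k\}}$ and $\phi'(u_n-v)$ tend to $1$ in measure. So $\|Z\|_p\to0$ by dominated convergence, which proves the claim.

For fixed $j$ and $\nu$, dominated convergence gives $R_3\to0$ as $n\to\infty$.

Thus, given $\eta>0$, we can fix first $j$ and then $\nu$ so that *the right side of (12) is at most $\eta$ for all large $n$.*

**Step 5. Convergence of the gradients.** Taking $\tau=T$ gives $\limsup_n\iint X_n\zeta\le0$. We finish with the usual monotonicity argument. Write $\xi_n=\nabla T_ku_n$, $\xi=\nabla T_ku$ and

$$
D_n=X_n-a(t,x,T_ku_n,\xi)\cdot(\xi_n-\xi).
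$$

By (A) and Young's inequality, $D_n\ge0$ and $D_n\ge\frac\alpha2|\xi_n|^p-C|\xi|^p$. The factor $a(t,x,T_ku_n,\xi)$ converges in $L^{p'}$ by dominated convergence, and $\xi_n\rightharpoonup\xi$ in $L^p$. Hence $\iint D_n\zeta\to0$, and so $|\xi_n|^p\zeta$ is equi-integrable.

Every subsequence has a further subsequence along which $D_n\to0$ a.e. on $\{\zeta>0\}$. At almost every point of that set, $\xi_n$ is then bounded, and each of its cluster points $\xi'$ satisfies

$$
\big(a(t,x,T_ku,\xi')-a(t,x,T_ku,\xi)\big)\cdot(\xi'-\xi)=0.
$$

So $\xi'=\xi$ by (A). Vitali's theorem now gives $\iint|\xi_n-\xi|^p\zeta\to0$ for the whole sequence. This is the first assertion.

**Step 6. Uniform convergence in time.** By Step 5 and Hölder's inequality, $\|X_n\zeta\|_1\to0$. So (12) gives

$$
\sup_\tau\int_{B'}|T_ku_n(\tau)-v(\tau)|^2\le3\eta\qquad\text{for all large }n.
$$

The function $v$ does not depend on $n$, and $\eta$ is arbitrary. Hence $T_ku_n$ is a Cauchy sequence in $C([0,T];L^2(B'))$. $\square$

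## 6. Proof of the theorem

Let $B$ be any ball, let $C_B=1/\inf_B\rho$, and let $k\ge L+1$.

*Continuity in time.* By (7),

$$
\sup_t\|u_n-T_ku_n\|_{L^1(B)}\le C_B\,\varepsilon(k-1).
$$

Together with Lemma 3, this shows that $u_n$ is a Cauchy sequence in $C([0,T];L^1(B))$. So $u\in C([0,T];L^1_{\rm loc}(\mathbb R^N))$ and $u(0)=u_0$.

*The nonlinear terms.* By Lemma 3 we may pass to a subsequence with $\nabla u_n\to\nabla u$ a.e. in $Q$. Then $A_n\to A$ and $E_n\to E$ a.e. Since $M_n\to\infty$, also $G_n\to G$ a.e. For every measurable $P\subset Q_B$, (7) gives

$$
\iint_P(|A_n|+|G_n|)\le\iint_P\big(\beta|\nabla T_ku_n|^{p-1}+g_k+\gamma_k|\nabla T_ku_n|^p\big)+C_B\,\varepsilon(k-1).
$$

For fixed $k$, the integrand on the right converges in $L^1(Q_B)$ by Lemma 3. Hence $A_n$ and $G_n$ are equi-integrable. By Vitali's theorem, $A$ and $G$ are integrable on $Q_B$, and $A_n\to A$ and $G_n\to G$ in $L^1(Q_B)$.

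*The equation.* We can now pass to the limit in every term of (9) that does not contain $S''$. For the remaining term, choose $k$ with $\operatorname{supp}S'\subset(-k,k)$ and write

$$
S''(u_n)E_n=a(t,x,T_ku_n,\nabla T_ku_n)\cdot\nabla S'(T_ku_n).
$$

The first factor converges strongly in $L^{p'}(Q_B)$, by Lemma 3 and (A). The second converges weakly in $L^p(Q_B)$ to $\nabla S'(T_ku)$, because it is bounded there and $S'(T_ku_n)\to S'(T_ku)$ in $L^p(Q_B)$. So this term converges too, and (2) holds.

*The energy condition.* We have $E=0$ a.e. on each level set of $u$. By Fatou's lemma and (7),

$$
\iint_{Q_B\cap\{j\le|u|\le j+1\}}E\ \le\ \liminf_{n\to\infty}\iint_{Q_B\cap\{j<|u_n|<j+1\}}E_n\ \le\ C_B\,\varepsilon(j).
$$

This gives (3) and completes the proof. $\blacksquare$
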